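\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title[Parabolic Systems as Singular Limits]
{Every Petrowski Parabolic System is a Singular Limit of a Multi-D Discrete Velocity System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which parabolic systems are limits, as $\e\downarrow0$, of semilinear hyperbolic systems
$$W_t+\frac1\e\sum_{a=1}^dA_a\p_aW=\frac1{\e^2}Q_0(x,W)+\frac1\e Q_1(x,W)+Q_2(x,W)$$
and of their analogues with higher order scaling. The answer has three parts.
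\begin{itemize}
\item[(i)] Every nonlinear Petrowski parabolic system, of any order and in any dimension, is the limit of an explicit system with $2d+1$ velocities. The convergence is uniform, holds for large data as long as the parabolic solution stays regular, and has rate $\e^2$ for smooth solutions. No entropy or symmetry is assumed.
\item[(ii)] A linear system with constant coefficients, parabolic or not, is the limit of uniformly $L^2$ stable discrete velocity systems if and only if its Cauchy problem is well posed in $L^2$.
\item[(iii)] A convex entropy forces a sum of squares condition on the limit. We exhibit a symmetric, strongly parabolic $3\times3$ system which violates it, so that (i) cannot be reached with entropy dissipating models in this scaling.
\end{itemize}
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the semilinear hyperbolic system
\begin{equation}\label{hyp}
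W_t+\frac1\e\sum_{a=1}^dA_a\p_aW=\frac1{\e^2}Q_0(x,W)+\frac1\e Q_1(x,W)+Q_2(x,W),
\end{equation}
where $W\in\R^N$, $x\in\R^d$, and $A_a$, $Q_i$ do not depend on $\e$. Under suitable conditions some combinations of the unknowns converge, as $\e\downarrow0$, to a solution of a parabolic system. We study the inverse problem: \emph{given a parabolic system, is it such a limit?} We are mainly interested in \emph{discrete velocity systems}, for which the $A_a$ are constant and diagonal. The prototype is Carleman's model
$$\p_tf_\pm\pm\e^{-1}\p_xf_\pm=\pm\e^{-2}(f_-^2-f_+^2),$$
whose limit, a logarithmic diffusion equation, was found by Kurtz \cite{Ku} and McKean \cite{McK}.

Parabolic limits for weak solutions were obtained by Marcati and Milani \cite{MM}, Lions and Toscani \cite{LT}, and Marcati and Rubino \cite{MR}. Following Jin and Xin \cite{JX}, relaxation approximations of prescribed diffusion equations were built by Jin and Liu \cite{JL}, Bouchut, Guarguaglini and Natalini \cite{BGN}, and Lattanzio and Natalini \cite{LN}. For smooth solutions there are general convergence criteria, due to Lattanzio and Yong \cite{LY} and Peng and Wasiolek \cite{PW}; see Ma and Zhao \cite{MZ} for recent applications. These criteria require a symmetrizer compatible with the source term. For higher order equations, Ketcheson and Biswas \cite{KB} found stable hyperbolic approximations of scalar linear model equations on the line, and convergence is known for several nonlinear classes with an energy \cite{GR,BDR}.

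Our starting point is the work of Donatelli and Marcati \cite{DM}. They proved a convergence theorem for \eqref{hyp} under the assumption of a block diagonal pseudodifferential symmetrizer, showed that the limit is parabolic in the sense of Petrowski, and proposed to approximate in this way an arbitrary Petrowski parabolic system. The constructions of \cite[Section 6]{DM} reach only part of this class. In Theorems 6.1 and 6.2 there, dissipativity needs the diffusion tensor to be positive on all matrices, while strong parabolicity gives this only on matrices of rank one. The change of unknown in Remark 6.3 needs a symmetrizer independent of the frequency. The remaining construction is nonlocal. To our knowledge the general problem has stayed open.

We solve it for all systems
\begin{equation}\label{par}
\p_tu=\sum_{a=1}^d\p_aF_a(x,\J u)+G(x,\J u),\qquad \J u=(\p^\beta u)_{|\beta|\le n-1},
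\end{equation}
with $u\in\R^k$, of any order $n$, which are parabolic in the sense of Petrowski. Fully nonlinear systems reduce to \eqref{par}. Our main result, Theorem \ref{main}, gives an explicit system with $2d+1$ velocities whose solutions converge uniformly to $u$ on every interval where $\J u$ is H\"older continuous. It has one free parameter, which depends only on the parabolicity constants and the H\"older exponent, and not on $\e$, on the time interval or on the size of the derivatives of $u$. For quasilinear second order systems it has exactly the form \eqref{hyp}, with $k$ conserved quantities. Theorem \ref{lin} shows that for constant coefficients the same construction works precisely when the Cauchy problem is well posed. This includes degenerate and dispersive systems. Theorems \ref{symm} and \ref{entr} describe what can be obtained from symmetrizers and from entropies.

The usual models use the same unknowns to measure the gradient and to carry the flux. We give these two tasks to different particles. Each pair of particles with opposite velocities then acts as a centred difference with a short delay, whose symbol without the delay is that of a derivative at a \emph{real} frequency. Petrowski's condition can therefore be used directly, and the delay is absorbed by a Schauder estimate which is uniform in $\e$. The analysis borrows from the theory of difference schemes: maximum norm stability for parabolic systems goes back to Widlund \cite{Wi}, and stabilization of well posed problems by high order dissipation to Kreiss and Wendroff (see \cite{We}). The obstruction in Section 6 rests on positive biquadratic forms which are not sums of squares, discovered by Terpstra \cite{Te}; we use the example of Choi and Lam \cite{CL}.

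Our nonlinear results concern regular solutions, which are those provided by the general theory \cite{Ei,Am}. We make no claim about weak solutions after a singularity has formed.

Section 2 contains notation and tools. In Section 3 we construct the hyperbolic system. Section 4 proves the uniform estimates and the convergence. Section 5 treats constant coefficients, and Section 6 the range of the classical structure conditions.

\section{Preliminary notions}

We use the following notation.
\begin{itemize}
\item[\bf(a)] $BUC$ is the space of bounded uniformly continuous functions on $\R^d$, with norm $\|\cdot\|_\infty$.
\item[\bf(b)] $C^s=B^s_{\infty,\infty}(\R^d)$ is the H\"older--Zygmund space. We use Bernstein's inequality and the stability of $C^s$, $s>0$, under smooth superpositions \cite[Chapter 2]{BCD}.
\item[\bf(c)] $p=(p_\beta)_{|\beta|\le n-1}$, $p_\beta\in\R^k$, is the second argument of $F_a$ and $G$.
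\item[\bf(d)] $0<\e\le1/2$, and all constants are independent of $\e$.
\end{itemize}
A family of $k\times k$ matrices $b=(b_{a\beta})$, $1\le a\le d$, $|\beta|=n-1$, is \emph{Petrowski parabolic with constants $\lambda,\Lambda>0$} if $|b_{a\beta}|\le\Lambda$ and, for all $\xi\in\R^d$, the eigenvalues of
$$P_b(\xi)=\sum_{a,\beta}b_{a\beta}\,i\xi_a(i\xi)^\beta$$
have real part at most $-\lambda|\xi|^n$. This forces $n$ to be even.

A hyperbolic system does not regularize, so we need H\"older norms which ignore scales below $\e$. Let $\chi\in C_c^\infty(\R^d)$ be even, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $j_*\ge1$ be the integer with $1\le2^{j_*}\e<2$. Denote by $\Delta_0$, by $\Delta_j$ for $1\le j<j_*$, and by $S$ the Fourier multipliers with symbols
$$\chi(\xi),\qquad\chi(2^{-j}\xi)-\chi(2^{1-j}\xi),\qquad\chi(2^{1-j_*}\xi),$$
and put $\Delta_{j_*}=1-S$. Thus $\sum_{j=0}^{j_*}\Delta_j=1$. For $s\in\R$ define
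$$\|w\|_s=\max_{0\le j\le j_*}2^{js}\|\Delta_jw\|_\infty .$$
For fixed $\e$ this norm is equivalent to $\|w\|_\infty$. If $w$ depends on time, $|w|_s$ denotes the supremum of $\|w\|_s$ over the time interval under consideration.

\begin{lemma}\label{norms}
\begin{itemize}
\item[\bf(i)] If $s'\le s$, then $\|w\|_{s'}\le\|w\|_s\le(2/\e)^{s-s'}\|w\|_{s'}$.
\item[\bf(ii)] If $s>0$, then $\|w\|_\infty\le C\|w\|_s$, $\|w\|_{-s}\le C\|w\|_\infty$ and $\|w\|_s\le C\|w\|_{C^s}$.
\item[\bf(iii)] If $s_0<s<s_1$ and $\theta>0$, then $\|w\|_s\le\theta\|w\|_{s_1}+C_\theta\|w\|_{s_0}$.
\item[\bf(iv)] If $0<\alpha<1$, then $\|w\|_\alpha$ is equivalent, uniformly in $\e$, to
$$\|w\|_\infty+\sup_{x,y}\frac{|w(x)-w(y)|}{(|x-y|+\e)^\alpha}.$$
Consequently $\|vw\|_\alpha\le C(\|v\|_\infty\|w\|_\alpha+\|v\|_\alpha\|w\|_\infty)$, and smooth superpositions are Lipschitz on bounded sets for $\|\cdot\|_\alpha$.
\end{itemize}
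\end{lemma}
\begin{proof}
(i)--(iii) follow from the definition. By Bernstein's inequality,
$$|w(x)-w(y)|\le C\|w\|_\alpha\Big(\sum_{j<j_*}2^{-j\alpha}\min(1,2^j|x-y|)+\e^\alpha\Big),$$
which gives one half of (iv). For the other half, the kernel of $\Delta_j$, $j\ge1$, is a measure of mean zero concentrated at the scale $2^{-j}\ge\e/2$.
\end{proof}

Our multipliers will be rational in each variable separately, and the next lemma controls their kernels.

\begin{lemma}\label{mult}
Let $M\in C^{2d}((\R/2\pi\mathbb Z)^d)$ and $m(\eta)=M(2\arctan\eta_1,\dots,2\arctan\eta_d)$. Then $m$ is the Fourier transform of a measure $\mu$ with
$$\int(1+|y|)\,d|\mu|(y)\le C\|M\|_{C^{2d}} .$$
\end{lemma}
\begin{proof}
Let $\pi_a$ denote evaluation at $\eta_a=\infty$. Then $m=\sum_{I\subset\{1,\dots,d\}}m_I$, where $m_I=\prod_{a\in I}(1-\pi_a)\prod_{a\notin I}\pi_a\,m$ depends only on $(\eta_a)_{a\in I}$. For $\gamma\in\{0,1,2\}^I$ we have
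$$|\p^\gamma m_I|\le C\|M\|_{C^{2d}}\prod_{a\in I}(1+|\eta_a|)^{-1}.$$
The decay in $\eta_a$ comes from the chain rule if $\gamma_a>0$, and from the vanishing at $\eta_a=\infty$ if $\gamma_a=0$. By Plancherel's theorem $\prod_{a\in I}(1+y_a^2)\,\check m_I\in L^2(\R^I)$, so that $\prod_{a\in I}(1+|y_a|)\,\check m_I\in L^1(\R^I)$, with the required bound. The measure $\mu$ is the sum of the $\check m_I$, each tensored with the Dirac mass in the other variables.
\end{proof}

\section{Multidimensional framework}

\subsection{The discrete velocity system}
Fix $\delta\in(0,1]$ and put $\tau=\delta\e^n$. Functions defined for $t\ge0$ are always extended to $t<0$ by their value at $t=0$. For $v\in\{0,\pm e_1,\dots,\pm e_d\}$ let
$$T_vw(t,x)=\int_0^\infty e^{-r}w(t-\tau r,x-\e rv)\,dr,$$
and let $T^0_v$ be the same operator with $\tau=0$. Then $g=T_vw$ is the solution of
\begin{equation}\label{transp}
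\tau\p_tg+\e v\cdot\nabla g=w-g,\qquad g(0)=T_v^0w(0).
\end{equation}
The operators $T_v$ commute. We define
\begin{equation}\label{DE}
D_a=\frac{T_{-e_a}-T_{e_a}}{2\e},\qquad E_a=T_0-\frac{T_{e_a}+T_{-e_a}}2,\qquad \J_\e u=(D^\beta u)_{|\beta|\le n-1},
\end{equation}
and we replace \eqref{par} by
\begin{equation}\label{ret}
\p_tu=\N(u):=\sum_aD_aF_a(x,\J_\e u)+G(x,\J_\e u)-\e^{-n}\sum_aE_a^nu .
\end{equation}

Equation \eqref{ret} becomes a first order system when each application of a $T_v$ is given its own unknown. Let $W$ consist of $u$ and of the following vectors of $\R^k$:
\begin{gather*}
g_{\beta,v}\quad(|\beta|\le n-2,\ v\ne0),\qquad f_{a,v}\quad(v=\pm e_a),\\
h_{a,l,v}\quad(0\le l\le n-1,\ v=0,\pm e_a).
\end{gather*}
Define linear functions of $W$ by $q_0=z_{a,0}=u$ and
$$q_\beta=\tfrac12(g_{\beta-e_a,-e_a}-g_{\beta-e_a,e_a}),\qquad z_{a,l+1}=h_{a,l,0}-\tfrac12(h_{a,l,e_a}+h_{a,l,-e_a}),$$
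where in the first formula $a$ is the least index with $\beta_a>0$. Put $p_\beta=\e^{-|\beta|}q_\beta$ and $y_a=\frac12(f_{a,-e_a}-f_{a,e_a})-z_{a,n}$. Our hyperbolic system is
\begin{equation}\label{dvm}
\left\{\begin{aligned}
(\tau\p_t+\e v\cdot\nabla)g_{\beta,v}&=q_\beta-g_{\beta,v},\\
(\tau\p_t+\e v\cdot\nabla)h_{a,l,v}&=z_{a,l}-h_{a,l,v},\\
(\tau\p_t+\e v\cdot\nabla)f_{a,v}&=\e^{n-1}F_a(x,p)-f_{a,v},\\
\e^n\p_tu&=\textstyle\sum_ay_a+\e^nG(x,p).
\end{aligned}\right.
\end{equation}
Solutions belong to $C([0,T];BUC)$ and satisfy the equations along characteristics. They exist locally in time, are unique, and continue as long as they are bounded.

The first three lines of \eqref{dvm} are triangular once $u$ is given. By \eqref{transp} they have the particular solution
\begin{equation}\label{prep}
g_{\beta,v}=\e^{|\beta|}T_vD^\beta u,\qquad h_{a,l,v}=T_vE_a^lu,\qquad f_{a,v}=\e^{n-1}T_vF_a(x,\J_\e u).
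\end{equation}
Its initial values depend only on $u_0=u(0)$, and we call them the \emph{prepared data}. For prepared data, $p=\J_\e u$ and \eqref{dvm} is equivalent to \eqref{ret}.

\subsection{Structural properties}
The divergence form is preserved. Indeed, \eqref{dvm} gives for $Z=u+\delta\sum_ay_a$ the balance law
\begin{equation}\label{cons}
\p_tZ=\frac{\e^{1-n}}2\sum_a\p_a\big(f_{a,e_a}+f_{a,-e_a}-h_{a,n-1,e_a}+h_{a,n-1,-e_a}\big)+G(x,p).
\end{equation}
Consider in particular the quasilinear second order case
\begin{equation}\label{quasi}
\begin{gathered}
n=2,\qquad F_a=\sum_bB_{ab}(x,u)\p_bu+F_a^0(x,u),\\
G=\sum_bC_b(x,u)\p_bu+G^0(x,u),
\end{gathered}
\end{equation}
which contains both classes studied in \cite[Section 6]{DM}. Then \eqref{dvm} has the form \eqref{hyp}, with $N=(10d+1)k$ and diagonal matrices $A_a$ with entries $0,\pm1/\delta$. The zeros of $Q_0$ are the vectors $W_e(u)$ given by
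$$g_{0,v}=h_{a,0,v}=u,\qquad h_{a,1,v}=f_{a,v}=0 .$$
They form a subspace of dimension $k$ on which the flux in \eqref{cons} vanishes. This is the structure condition (S.1) of \cite{DM}.

\subsection{Formal analysis and consistency}
A superscript $0$ means that $\tau$ is replaced by $0$. The symbols of $D_a^0$ and $E_a^0$ are $i\tilde\xi_a$ and $\epsilon_a$, where
\begin{equation}\label{symb}
\tilde\xi_a=\frac{\xi_a}{1+\e^2\xi_a^2},\qquad \epsilon_a=\frac{\e^2\xi_a^2}{1+\e^2\xi_a^2}.
\end{equation}
Formally, for $n\ge2$, we have $D_a=\p_a+O(\e^2)$ and $\e^{-n}E_a^n=O(\e^n)$, so \eqref{ret} tends to \eqref{par}. The last term of \eqref{ret} damps the high frequencies, at which $\tilde\xi$ may be small. We now make this quantitative.

\begin{lemma}\label{delay}
Let $K$ be a product of $l\le n$ factors chosen among the $D_a$ and the $\e^{-1}E_a$. With a constant depending only on $d$ and $n$,
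\begin{align}
|Kw|_s+|K^0w|_s&\le C|w|_{s+l},\label{K1}\\
\|(K-K^0)w(t)\|_s&\le C\int_0^\infty e^{-r/2}\|w(t-\tau r)-w(t)\|_{s+l}\,dr.\label{K2}
\end{align}
Moreover, for $0\le\kappa\le2$,
\begin{equation}\label{K3}
\begin{aligned}
\|E_a^0w\|_s+\|(1-S)w\|_s&\le C_s\e^\kappa\|w\|_{s+\kappa},\\
\|(D^0_a-S\p_a)w\|_s&\le C_s\e^\kappa\|w\|_{s+1+\kappa}.
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
Use Bernstein's inequality for $j<j_*$ and $2^{j_*}\e\ge1$ for the last block. This gives
\begin{align*}
\|w(\cdot+h)-w(\cdot-h)\|_s&\le C(|h|+\e)\|w\|_{s+1},\\
\|w(\cdot+h)+w(\cdot-h)-2w\|_s&\le C(|h|+\e)^\kappa\|w\|_{s+\kappa}.
\end{align*}
By \eqref{DE},
\begin{equation}\label{rep}
Kw(t)=\int_{\R_+^l}e^{-(r_1+\dots+r_l)}K_r\,w\big(t-\tau(r_1+\dots+r_l)\big)\,dr,
\end{equation}
where $K_r$ is a product of such differences, with steps $\e r_i$, each divided by $\pm2\e$. Hence $\|K_rw\|_s\le C\prod_i(1+r_i)\|w\|_{s+l}$, which proves \eqref{K1} and \eqref{K2}. The bound on $E_a^0$ follows from the second difference estimate. The bound on $1-S=\Delta_{j_*}$ holds because $\Delta_j\Delta_{j_*}=0$ for $j\le j_*-2$. Finally, $D_a^0-S\p_a=(1-S)D_a^0-S\p_aE_a^0$ by \eqref{symb}, and $\|S\p_aw\|_s\le C\|w\|_{s+1}$.
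\end{proof}

\section{A priori estimates and convergence analysis}

Fix $0<\alpha<1$ and $0<\kappa\le2$, and put $\nu=n-1+\alpha$. We assume the following.
\begin{itemize}
\item[\bf(A.1)] $F_a$ and $G$ are smooth, and they are bounded together with all their derivatives when $p$ stays in a bounded set.
\item[\bf(A.2)] $u\in C([0,T];BUC)\cap L^\infty(0,T;C^{\nu+\kappa})$ solves \eqref{par} in the sense of distributions, with $u(0)=u_0$.
\item[\bf(A.3)] The matrices $b_{a\beta}(t,x)=\p_{p_\beta}F_a(x,\J u(t,x))$, $|\beta|=n-1$, are Petrowski parabolic with constants $\lambda,\Lambda$ at every $(t,x)$.
\end{itemize}
We distinguish two kinds of constants. Those denoted by $C_0$, $c_0$ depend only on $d,k,n,\alpha,\lambda,\Lambda$. Those denoted by $C$ may also depend on $F,G,u,T,\kappa$. None depends on $\delta\le1$.

By \eqref{par}, $\p_tu$ is bounded in $C^{\nu+\kappa-n}$. Interpolation gives
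\begin{equation}\label{time}
\|u(t)-u(t')\|_{C^{\nu+\kappa-\theta}}\le C|t-t'|^{\theta/n},\qquad0\le\theta\le n.
\end{equation}
Taking $\theta=\alpha$ and $\theta=\kappa$, we obtain
\begin{equation}\label{breg}
\begin{aligned}
|b(t,x)-b(t',x')|&\le C\big(|x-x'|^\alpha+|t-t'|^{\alpha/n}\big),\\
\|b(t)-b(t')\|_\alpha&\le C|t-t'|^{\kappa/n}.
\end{aligned}
\end{equation}
We also have, by Lemma \ref{norms},
\begin{equation}\label{prod}
\|b_{a\beta}w\|_\alpha\le C_0\|w\|_\alpha+C\|w\|_{\alpha/2}.
\end{equation}

\subsection{A priori estimates}
We start with the principal part of the linearized equation without delay,
$$\mathcal Lw=\sum_{a,\,|\beta|=n-1}D_a^0\big(b_{a\beta}(D^0)^\beta w\big)-\e^{-n}\sum_a(E_a^0)^nw .$$

\begin{proposition}\label{schauder}
If $t_1\le T$ and $w\in C^1([0,t_1];BUC)$ solves $\p_tw=\mathcal Lw+f$, then
$$|w|_\nu+|\p_tw|_{\nu-n}\le C_0\big(\|w(0)\|_\nu+|f|_{\nu-n}\big)+C|w|_{\nu-\alpha/2}.$$
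\end{proposition}
\begin{proof}
Fix $(t_0,x_0)$, let $b^*=b(t_0,x_0)$, and let $\A$ be the operator $\mathcal L$ with $b$ replaced by $b^*$. Fix $1\le j\le j_*$ and put $\xi=2^j\eta$, $\sigma=2^j\e\in(0,2)$. By \eqref{symb} the symbol of $\A$ is $2^{jn}A(\eta)$, where
$$A(\eta)=P_{b^*}(\tilde\eta)-\sigma^n\sum_a\Big(\frac{\eta_a^2}{1+\sigma^2\eta_a^2}\Big)^nI,\qquad\tilde\eta_a=\frac{\eta_a}{1+\sigma^2\eta_a^2}.$$
Let $|\eta|\ge1/4$ and choose $a$ with $|\eta_a|\ge1/(4\sqrt d)$. If $\sigma|\eta_a|\le1$, then $|\tilde\eta|\ge1/(8\sqrt d)$. Otherwise the scalar which is subtracted is at least $(2\sigma)^{-n}\ge4^{-n}$. Since $\tilde\eta$ is real, in both cases the eigenvalues of $A(\eta)$ have real part at most $-c_0$.

Let $\psi(\eta)$ be a smooth cutoff which equals $1$ on the support of the symbol of $\Delta_j$ and vanishes for $|\eta|\le1/4$. If $j<j_*$, let it vanish also for $|\eta|\ge4$. On the support of $\psi$, the functions $A$ and $\tilde\eta$ are bounded by $C_0$, together with their derivatives up to order $2d$ in the variables $2\arctan\eta_a$. For $j<j_*$ this holds because $\eta$ is bounded. For $j=j_*$ it holds because $1\le\sigma<2$ and the rational functions involved are regular at $\eta_a=\infty$.

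A bounded family of matrices with spectrum in $\{\mathrm{Re}\,z\le-c_0\}$ satisfies $|e^{sA}|\le C_0e^{-c_0s/2}$. By Duhamel's formula, each derivative of $e^{sA}$ costs at most a factor $C_0(1+s)$. We apply Lemma \ref{mult} and rescale. After decreasing $c_0$, we find that the kernels $\mu_s$ of
$$e^{s\A}\psi(-i2^{-j}\nabla)\qquad\text{and}\qquad2^{-j}e^{s\A}\Delta_jD_a^0$$
both satisfy
\begin{equation}\label{kernel}
\int(1+2^j|y|)\,d|\mu_s|(y)\le C_0\exp(-c_02^{jn}s).
\end{equation}

Now write
$$\Delta_jw(t_0)=e^{t_0\A}\Delta_jw(0)+\int_0^{t_0}e^{(t_0-s)\A}\Delta_j\Big(f+\sum D_a^0\big((b_{a\beta}-b^*_{a\beta})(D^0)^\beta w\big)\Big)ds$$
and evaluate at $x_0$. By \eqref{kernel}, the terms containing $w(0)$ and $f$ are at most $C_02^{-j\nu}(\|w(0)\|_\nu+|f|_{\nu-n})$. By \eqref{K1}, $\|(D^0)^\beta w\|_\infty\le C|w|_{\nu-\alpha/2}$. Hence, by \eqref{kernel} and \eqref{breg}, the last term is at most
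$$C|w|_{\nu-\alpha/2}\int_0^\infty2^j\big(2^{-j\alpha}+s^{\alpha/n}\big)e^{-c_02^{jn}s}\,ds\le C2^{-j\nu}|w|_{\nu-\alpha/2}.$$
The point $(t_0,x_0)$ is arbitrary and $\|\Delta_0w\|_\infty\le\|w\|_{\nu-\alpha/2}$, so the bound on $|w|_\nu$ follows. The bound on $\p_tw$ follows from the equation, \eqref{K1} and \eqref{prod}, since $\nu-n=\alpha-1$.
\end{proof}

We next restore the delay and the nonlinearity. The function $\phi$ below will account for initial layers.

\begin{proposition}\label{stab}
There is $\delta_0=\delta_0(d,k,n,\alpha,\lambda,\Lambda)>0$ with the following property. Let $\delta\le\delta_0$, $K\ge0$ and $t_1\le T$. Suppose that $U,\phi\in C([0,t_1];BUC)$ satisfy
$$U(t)=u_0+\int_0^t\N(U)\,ds+\phi(t),\qquad\phi(0)=0,\qquad|\phi|_\nu\le K\e^\kappa .$$
Then, for $\e\le\e_0$,
$$|U-u|_\nu+|\J_\e U-\J u|_\alpha\le C\e^\kappa .$$
Here $\e_0>0$ and $C$ may depend on $K$, but not on $t_1$.
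\end{proposition}
\begin{proof}
\emph{Step 1: the residual.} Put $\bar u=Su+\phi$ and $R=\N(\bar u)-\p_tSu$. We claim that
\begin{equation}\label{res}
|\J_\e\bar u-\J u|_\alpha+|R|_{\alpha-1}\le C\e^\kappa .
\end{equation}
For $|\beta|\le n-1$ we have
$$D^\beta\bar u-\p^\beta u=D^\beta\phi+\big(D^\beta-(D^0)^\beta\big)Su+\Big(S\prod_a(1-E_a^0)^{\beta_a}-1\Big)\p^\beta u .$$
The three terms are $O(\e^\kappa)$ in $|\cdot|_\alpha$. For the first use \eqref{K1}. For the second use \eqref{K2} and \eqref{time} with $\theta=\kappa$, noting that $\tau^{\kappa/n}\le\e^\kappa$. For the third use \eqref{K3}.

Let $\Phi_a=F_a(x,\J u)$ and $\Gamma=G(x,\J u)$. These functions are bounded in $C^{\alpha+\kappa}$, and are H\"older continuous of exponent $\kappa/n$ in time with values in $C^\alpha$. We have
\begin{align*}
R={}&\sum_a\Big(D_a\big(F_a(x,\J_\e\bar u)-\Phi_a\big)+(D_a-D_a^0)\Phi_a+(D_a^0-S\p_a)\Phi_a\Big)\\
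&+\big(G(x,\J_\e\bar u)-\Gamma\big)+(1-S)\Gamma\\
&-\e^{-n}\sum_a\Big(E_a^n\phi+\big(E_a^n-(E_a^0)^n\big)Su+(E_a^0)^nSu\Big).
\end{align*}
Each term is $O(\e^\kappa)$ in $|\cdot|_{\alpha-1}$, by the first half of \eqref{res}, \eqref{time} and Lemmas \ref{norms} and \ref{delay}. For the last one, apply \eqref{K3} $n$ times with exponent $1+\kappa/n\le2$. This proves \eqref{res}.

\emph{Step 2: the error equation.} Let $w=U-\bar u$. Then $w$ is $C^1$ in time and $\|w(0)\|_\nu=\|(1-S)u_0\|_\nu\le C\e^\kappa$. We work on an interval $[0,t]$ on which $|w|_\nu\le1$, and we set $X(t)=|w|_\nu+|\p_tw|_{\nu-n}$. We have $\p_tw=\mathcal Lw+R+f_1+f_2$, where
\begin{align*}
f_1={}&\sum_aD_a\Big(F_a(x,\J_\e U)-F_a(x,\J_\e\bar u)-\sum_{|\beta|=n-1}b_{a\beta}D^\beta w\Big)\\
&+G(x,\J_\e U)-G(x,\J_\e\bar u),\\
f_2={}&\sum_{a,\,|\beta|=n-1}\Big((D_a-D_a^0)(b_{a\beta}D^\beta w)+D_a^0\big(b_{a\beta}(D^\beta-(D^0)^\beta)w\big)\Big)\\
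&-\e^{-n}\sum_a\big(E_a^n-(E_a^0)^n\big)w .
\end{align*}
The difference of the fluxes equals $\sum_{|\beta|\le n-1}\tilde b_{a\beta}D^\beta w$, with
$$\tilde b_{a\beta}=\int_0^1\p_{p_\beta}F_a(x,\J_\e\bar u+\theta\J_\e w)\,d\theta .$$
All the $\tilde b_{a\beta}$ are bounded in $|\cdot|_\alpha$. For $|\beta|=n-1$, \eqref{res} gives $|\tilde b_{a\beta}-b_{a\beta}|_\alpha\le C(\e^\kappa+|w|_\nu)$. The difference of the values of $G$ is at most $C|w|_{\nu-\alpha/2}$ in the supremum norm. Therefore
\begin{equation}\label{f1}
|f_1|_{\alpha-1}\le C(\e^\kappa+|w|_\nu)X+C|w|_{\nu-\alpha/2}.
\end{equation}

\emph{Step 3: the delay.} The choice $\tau=\delta\e^n$ and Lemma \ref{norms}(i) give the key inequality
$$|w-w(\cdot-\tau r)|_\nu\le\tau r|\p_tw|_\nu\le2^n\delta rX .$$
By Lemma \ref{delay} and \eqref{prod}, the second and third terms of $f_2$ are then at most $C_0\delta X+C|w|_{\nu-\alpha/2}$ in $|\cdot|_{\alpha-1}$. For the first term let $Y=b_{a\beta}D^\beta w$. Since $D^\beta$ commutes with time translations, \eqref{breg}, \eqref{prod} and \eqref{K1} give
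$$|Y-Y(\cdot-\tau r)|_\alpha\le C(\tau r)^{\kappa/n}X+C_0\delta rX+C|w|_{\nu-\alpha/2}.$$
Using \eqref{K2} once more, we get
\begin{equation}\label{f2}
|f_2|_{\alpha-1}\le(C_0\delta+C\e^\kappa)X+C|w|_{\nu-\alpha/2}.
\end{equation}

\emph{Step 4: conclusion.} Proposition \ref{schauder} and \eqref{res}--\eqref{f2} yield
$$X\le C\e^\kappa+(C_0\delta+C\e^\kappa+C|w|_\nu)X+C|w|_{\nu-\alpha/2}.$$
With this $C_0\ge1$, set $\delta_0=1/(4C_0)$. Choose $\rho\in(0,1]$ and $\e_0$ so that $C(\e_0^\kappa+\rho)\le1/4$. As long as $|w|_\nu\le\rho$, the middle term is absorbed. Lemma \ref{norms}(iii) then gives
$$X(t)\le C\e^\kappa+C|w|_{\nu-n}\le C\e^\kappa+C\int_0^tX(s)\,ds,$$
and hence $X(t)\le Ce^{CT}\e^\kappa$. After decreasing $\e_0$, this bound and $\|w(0)\|_\nu$ are both less than $\rho$. Since $\|w(t)\|_\nu$ is continuous, the bound holds on all of $[0,t_1]$. The statement follows from \eqref{K1}, \eqref{K3} and \eqref{res}.
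\end{proof}

\subsection{Convergence analysis}
We can now prove the main result.

\begin{theorem}\label{main}
Assume (A.1)--(A.3) and fix $0<\delta\le\delta_0(d,k,n,\alpha,\lambda,\Lambda)$. For all sufficiently small $\e$, the discrete velocity system \eqref{dvm}, with $u^\e(0)=u_0$ and prepared data, has a unique bounded solution on $[0,T]$, and
$$\sup_{0\le t\le T}\Big(\|u^\e(t)-u(t)\|_\infty+\sum_{1\le|\beta|\le n-1}\|p_\beta^\e(t)-\p^\beta u(t)\|_\infty\Big)\le C\e^\kappa .$$
\end{theorem}
\begin{proof}
On every interval of existence $[0,t_1]\subset[0,T]$, the component $u^\e$ solves \eqref{ret}. Proposition \ref{stab} with $\phi=0$ gives the estimate there. By \eqref{prep} all the other unknowns are then bounded independently of $t_1$, so the solution continues up to $T$.
\end{proof}

In the case \eqref{quasi} the data need not be prepared. As in \cite{DM}, it is enough that they lie within $O(\e)$ of equilibrium.

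\begin{theorem}\label{layer}
Assume in addition \eqref{quasi} and $\alpha+\kappa<1$. Let $u^\e(0)=u_0$ and $W^\e(0)=W_e(u_0)+\e V^\e$, with $V^\e$ bounded in $C^{\alpha+\kappa}$. For small $\e$ the solution of \eqref{dvm} exists on $[0,T]$, and $\sup_{[0,T]}\|u^\e-u\|_\infty\le C\e^\kappa$.
\end{theorem}
\begin{proof}
Put $s=\alpha+\kappa$, and consider an interval of existence on which $|u^\e-u|_s\le1$. Let $r$ be the difference between the auxiliary unknowns and the functions \eqref{prep} built from $u^\e$. Since $u_0\in C^{1+s}$, the prepared data also differ from $W_e(u_0)$ by $O(\e)$ in $C^s$. Thus $\|r(0)\|_s\le C\e$.

Each component of $r$ solves $(\tau\p_t+\e v\cdot\nabla+1)r_i=\sum_{i'<i}c_{ii'}r_{i'}$. The coefficients $c_{ii'}$ are constants or constant multiples of the $B_{ab}(x,u^\e)$, and so are bounded in $\|\cdot\|_s$. Integrating these equations in turn gives $\|r(t)\|_s\le C\e e^{-t/(2\tau)}$.

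The last line of \eqref{dvm} now reads $\p_tu^\e=\N(u^\e)+\p_t\phi$, with $\phi(0)=0$ and $\|\p_t\phi\|_s\le C\e^{-1}e^{-t/(2\tau)}$. Hence $|\phi|_s\le C\e$, and $|\phi|_\nu\le C\e^\kappa$ by Lemma \ref{norms}(i). Proposition \ref{stab} gives $|u^\e-u|_s\le|u^\e-u|_\nu\le C\e^\kappa<1$. We conclude by continuation.
\end{proof}

\begin{remark}
Only the values of $F_a,G$ near the range of $\J u$ matter in Theorem \ref{main}. One value of $\delta$ serves all solutions with the same $\alpha,\lambda,\Lambda$, on every compact part of their interval of existence. For instance, consider
$$u_t=\sum_{a,b}A_{ab}(x)\p_a\p_bu+f(u),$$
with uniformly Petrowski parabolic coefficients, bounded with all their derivatives, and with $f$ smooth and globally Lipschitz. Solutions with smooth bounded data are global by the linear theory \cite{Ei}. A single system \eqref{hyp} therefore approximates all of them, on every bounded time interval. This is the class proposed in \cite[Remark 6.3]{DM}.
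\end{remark}

\begin{remark}
Let $\p_tu=H(x,(\p^\beta u)_{|\beta|\le n})$ be a fully nonlinear Petrowski parabolic system, and put $U=(\p^\gamma u)_{|\gamma|\le2}$. By differentiation, every component of $U$ satisfies
$$\p_tU_\gamma=\sum_{|\beta|=n}(\p_{p_\beta}H)\,\p^\beta U_\gamma+G_\gamma(x,\J U),$$
where $\p_{p_\beta}H$ involves at most $n-2$ derivatives of $U$. Moving one derivative outside gives a system \eqref{par} whose principal symbol is block diagonal, with the original symbol in each block. Theorem \ref{main} thus applies to every solution which is bounded in $C^{n+1+s}$ for some $s>0$ and along which the parabolicity is uniform.
\end{remark}

\section{The constant coefficients case}

For linear systems with constant coefficients parabolicity can be dropped, and we obtain a necessary and sufficient condition. Let
\begin{equation}\label{cc}
\p_tu=P(\p)u=\sum_{|\beta|\le n}P_\beta\p^\beta u,\qquad n\ge1,
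\end{equation}
with arbitrary $k\times k$ matrices $P_\beta$. We write it in the form \eqref{par}, with $F_a$ linear and $G=P_0u$. The system is \emph{well posed in $L^2$} if
\begin{equation}\label{wp}
|e^{tP(i\xi)}|\le Me^{\omega t}\qquad(t\ge0,\ \xi\in\R^d)
\end{equation}
for some $M\ge1$ and $\omega\ge0$.

\begin{theorem}\label{lin}
If \eqref{cc} is well posed, there is $\delta_0>0$ such that for fixed $\delta\le\delta_0$ every solution of \eqref{dvm}, with arbitrary data in $L^2$, satisfies
$$\|W^\e(t)\|_{L^2}\le Ce^{(\omega+1)t}\|W^\e(0)\|_{L^2}$$
uniformly in $\e$. For $u_0\in L^2$ and prepared data, $u^\e\to e^{tP(\p)}u_0$ in $C([0,T];L^2)$ for every $T$.

Conversely, suppose that some operators $\mathcal S_\e(t)$ on $L^2$ satisfy $\|\mathcal S_\e(t)\|\le Ce^{Ct}$, and that $\mathcal S_\e(t)u_0\rightharpoonup e^{tP(\p)}u_0$ whenever $\hat u_0\in C_c^\infty$. Then \eqref{cc} is well posed.
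\end{theorem}
\begin{proof}
The converse follows from the weak lower semicontinuity of the norm. For the direct statement we take Fourier transforms and fix $\xi$. The constants below do not depend on $\xi$, $\e$ or $\delta$. With the notation \eqref{symb}, put
$$\mu=\e^{-n}\sum_a\epsilon_a^n,\qquad\zeta=\e^{-1}\max_a\sqrt{\epsilon_a},\qquad\rho=(1+\zeta)^n .$$
Since $\e\zeta\le1$ and $\e^n\zeta^{2n}\le\mu$, we have
\begin{equation}\label{rho}
\tau\rho\le C\delta,\qquad\tau\rho^2\le C\delta(1+\mu).
\end{equation}

As in the proof of Theorem \ref{layer}, the difference between the auxiliary unknowns and \eqref{prep} solves a triangular system with bounded coefficients. Its Fourier transform is therefore at most $Ce^{-t/(2\tau)}|\hat W(0)|$. Thus
$$\hat u'=\widehat{\N(u)}+f_0=\big(P(i\tilde\xi)-\mu\big)\hat u+f_0+f_1,\qquad\int_0^\infty|f_0|\,dt\le C|\hat W(0)|,$$
where $f_1$ is the Fourier transform of $(\N-\N^0)u$.

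Both $\e^{-1}|\sin(\e r\xi_a)|$ and $\e^{-1}|1-\cos(\e r\xi_a)|$ are at most $C(1+r)\zeta$. Let $U(t)=\sup_{[0,t]}|\hat u|$. Then \eqref{rep} gives $|\hat u'|\le C\rho U+|f_0|$, and also
$$|f_1(t)|\le C\rho\int_0^\infty e^{-r/2}|\hat u(t)-\hat u(t-\tau r)|\,dr\le C\tau\rho^2U(t)+f_2(t),$$
where
$$f_2(t)=C\rho\int_0^\infty e^{-r/2}\int_{(t-\tau r)_+}^t|f_0|\,ds\,dr .$$
By Fubini's theorem and \eqref{rho}, $\int_0^\infty f_2\,dt\le C|\hat W(0)|$.

Since $\tilde\xi$ is real, \eqref{wp} bounds the exponential of $t(P(i\tilde\xi)-\mu)$ by $Me^{(\omega-\mu)t}$. Let $V(t)=\sup_{s\le t}e^{-(\omega+1)s}|\hat u(s)|$, the supremum being over $s\ge0$. Duhamel's formula and \eqref{rho} yield
$$V(t)\le C|\hat W(0)|+C\delta V(t)\int_0^\infty(1+\mu)e^{-(1+\mu)s}\,ds .$$
The integral equals $1$, so $V\le C|\hat W(0)|$ if $\delta$ is small. The auxiliary unknowns are at most $C(U(t)+|\hat W(0)|)$. Plancherel's theorem gives the stability estimate.

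For prepared data $f_0=f_2=0$ and $|\hat W(0)|\le C|\hat u_0|$. At fixed $\xi$ we have $\tau\rho^2\to0$, $\mu\to0$ and $\tilde\xi\to\xi$. Hence $\hat u^\e\to e^{tP(i\xi)}\hat u_0$ uniformly on $[0,T]$, and dominated convergence ends the proof.
\end{proof}

\section{The range of the structure conditions}

We finally compare our construction with the classical ones. Consider a linear system \eqref{hyp} in the decoupled form of \cite{DM},
\begin{equation}\label{dec}
W_t+\frac1\e\sum_aM_a\p_aW=\frac1{\e^2}\begin{pmatrix}0&0\\0&Q\end{pmatrix}W,\qquad M_a=\begin{pmatrix}0&M_a^{12}\\M_a^{21}&M_a^{22}\end{pmatrix}.
\end{equation}
The matrices are real, the first block has size $k$, and $Q$ is invertible and of any size. Write $M(\xi)=\sum_a\xi_aM_a$. The formal limit of \eqref{dec} is $u_t=L(\p)u$, where
\begin{equation}\label{L}
L(\xi)=-M^{12}(\xi)Q^{-1}M^{21}(\xi).
\end{equation}
It is Petrowski parabolic when the eigenvalues of $L(\xi)$ have positive real part for $\xi\ne0$. We consider two conditions.
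\begin{itemize}
\item[\bf(S)] For $|\xi|=1$, the matrix $M^{21}(\xi)$ is injective, and there is a smooth symmetric positive definite $R(\xi)=\mathrm{diag}(R_{11},R_{22})$ such that $R(\xi)M(\xi)$ is symmetric and $R_{22}Q+Q^TR_{22}<0$.
\item[\bf(E)] There is a constant symmetric positive definite $R$ such that every $RM_a$ is symmetric and $(R\,\mathrm{diag}(0,Q)W,W)\le0$ for all $W$.
\end{itemize}
Condition (S) collects the hypotheses (A.4), (S.2), (B.2) of \cite{DM}, with dissipativity in the form needed by the energy estimate. Condition (E) holds for the linearization at equilibrium of any system with a strictly convex dissipative entropy in the sense of \cite{CLL}; the matrix $R$ is the Hessian of the entropy.

\subsection{Systems with a symmetrizer}
The first implication below is due to Donatelli and Marcati \cite[Section 4.3]{DM}. For the converse we add and subtract a large multiple of the Laplacian, a device which is classical in time discretization \cite{DD}.

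\begin{theorem}\label{symm}
A symbol $L(\xi)=\sum_{a,b}B_{ab}\xi_a\xi_b$ arises from a system \eqref{dec} satisfying (S) if and only if it is Petrowski parabolic. In that case one can take $N=(2d+1)k$.
\end{theorem}
\begin{proof}
Under (S) we have $R_{11}L=-(M^{21})^TR_{22}Q^{-1}M^{21}$. This matrix has positive definite symmetric part, so the eigenvalues of $L$ have positive real part.

Conversely, let $\mathbb B=(B_{ab})$ act on $(\R^k)^d$, let $c>0$, and put $H=I-\mathbb B/c$. For $g,h\in(\R^k)^d$ consider
$$u_t+\frac{\operatorname{div}(g+h)}{2\e}=0,\qquad g_t+\frac c\e\nabla u=-\frac g{\e^2},\qquad h_t+\frac c\e\nabla u=-\frac{h+2Hg}{\e^2}.$$
Its limit is $u_t=\operatorname{div}(c(I-H)\nabla u)=L(\p)u$, and $M^{21}(\xi)$ is injective.

For $|\xi|=1$ let $P(\xi)=\int_0^\infty e^{-tL^T}e^{-tL}dt$, so that $PL+L^TP=I$. Write $|z|_P^2=(Pz,z)$. Since
$$|z-Lz/c|_P^2=|z|_P^2-c^{-1}|z|^2+c^{-2}|Lz|_P^2,$$
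we can fix $c$ and $\eta>0$, independent of $\xi$, such that $|z-Lz/c|_P\le(1-\eta)|z|_P$.

Put $g_\parallel=\sum_a\xi_ag_a$ and $g_\perp=g-\xi\otimes g_\parallel$, and likewise for $h$. Let $R(\xi)$ be the matrix of the form
$$2c|u|_P^2+|g_\parallel|_P^2+|h_\parallel|_P^2+\theta^{-1}|g_\perp|^2+\theta|h_\perp|^2 .$$
Then $(RM(\xi)W,W')=c(g_\parallel+h_\parallel,u')_P+c(u,g'_\parallel+h'_\parallel)_P$, which is symmetric. Moreover $(Hg)_\parallel=(I-L/c)g_\parallel+O(|g_\perp|)$. Hence the quadratic form of $-R_{22}Q$ is at least
$$\eta\big(|g_\parallel|_P^2+|h_\parallel|_P^2\big)+\theta^{-1}|g_\perp|^2+\theta|h_\perp|^2-C|g_\perp||h_\parallel|-C\theta|g||h_\perp| .$$
By Young's inequality this is positive definite for small $\theta>0$.
\end{proof}

\subsection{Systems with an entropy}
An entropy is much more restrictive.

\begin{theorem}\label{entr}
If \eqref{dec} satisfies (E), there are a symmetric positive definite matrix $P$ and a nonnegative quadratic form $\mathcal Q$ on $d\times k$ matrices such that
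\begin{equation}\label{sos}
(PL(\xi)\eta,\eta)=\mathcal Q(\xi\otimes\eta)\qquad(\xi\in\R^d,\ \eta\in\R^k).
\end{equation}
For $d=k=3$, with indices modulo $3$, the system
\begin{equation}\label{choi}
\p_tu_i=(2\p_i^2+\p_{i-1}^2)u_i-\p_i\operatorname{div}u+\tfrac18\Delta u_i
\end{equation}
has a symmetric symbol $L(\xi)\ge\frac18|\xi|^2I$, but admits no representation \eqref{sos}. It is therefore not the limit of any system \eqref{dec}, of any size, which satisfies (E).
\end{theorem}
\begin{proof}
The inequality in (E) forces $R_{12}Q=0$, so $R$ is block diagonal and $R_{11}M_a^{12}=(M_a^{21})^TR_{22}$. For $Z=(Z_a)\in(\R^k)^d$ let $Y=Q^{-1}\sum_aM_a^{21}Z_a$. Then \eqref{sos} holds with $P=R_{11}$ and $\mathcal Q(Z)=-(R_{22}QY,Y)\ge0$.

For \eqref{choi} we have $(L(\xi)\eta,\eta)=\mathcal Q_0(\xi\otimes\eta)$, where
$$\mathcal Q_0(Z)=\sum_i(2Z_{ii}^2+Z_{i-1,i}^2)-(\operatorname{tr}Z)^2+\tfrac18|Z|^2 .$$
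To prove the lower bound we may assume $\xi_1\xi_2\xi_3\ne0$. The numbers $t_i=\xi_{i-1}^2/\xi_i^2$ have product $1$. The inequality $\sum_i(2+t_i)^{-1}\le1$ is then equivalent to $t_1t_2+t_2t_3+t_3t_1\ge3$, which is true. By the Cauchy--Schwarz inequality, $(\xi\cdot\eta)^2\le\sum_i(2\xi_i^2+\xi_{i-1}^2)\eta_i^2$, as required.

Suppose that \eqref{sos} holds. For $O$ in the group generated by the sign changes and the cyclic permutations of coordinates, $L(O\xi)=OL(\xi)O^T$. Replace $(\xi,\eta)$ by $(O\xi,O\eta)$ and average over the group. The average of $O^TPO$ is a positive multiple of $I$, so we may assume $P=I$. Then $\mathcal Q-\mathcal Q_0$ vanishes on matrices of rank one, and hence is a linear combination of $2\times2$ minors.

Consider the identity matrix and the three matrices
$$Z^{(i)}=3^{-1/2}e_{i-1}\otimes e_i+3^{1/2}e_i\otimes e_{i-1}.$$
The only nonzero $2\times2$ minor of $Z^{(i)}$ is the principal one with indices $i-1,i$, and it equals $-1$. Thus every minor has sum zero over these four matrices, and
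$$0\le\mathcal Q(I)+\sum_i\mathcal Q(Z^{(i)})=\mathcal Q_0(I)+\sum_i\mathcal Q_0(Z^{(i)})=-\frac{21}8+\frac94<0 .$$
This is a contradiction.
\end{proof}

\begin{remark}
For discrete velocity systems, (S) implies (E). Indeed, choose $\xi$ so that distinct velocities have distinct scalar products with $\xi$. Each $M_a$ is then a polynomial in $M(\xi)$, and so is symmetrized by this one matrix $R(\xi)$. Hence no discrete velocity system \eqref{dec} with limit \eqref{choi} satisfies either condition. Nevertheless, by Theorems \ref{main} and \ref{lin}, the system \eqref{dvm} is uniformly stable and converges to \eqref{choi}.
\end{remark}

\end{document}
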